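\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\en}{\varepsilon_n}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the existence of multi-peak solutions for
magnetic NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cingolani, Jeanjean and Secchi constructed semiclassical multi-peak
solutions of
\[
\Big(\frac{\hbar}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u
\quad\text{in }\R^N,\quad N\ge3,
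\]
for a nonlinearity of Berestycki--Lions type, allowing $A$ to be unbounded
and $V$ to have zeros. We give a short proof of their theorem. It rests on
one inequality, valid on the whole energy space, which bounds a truncated
energy from below by an explicit function of the kinetic energies in the
wells of $V$.
\end{abstract}

\section{Introduction}

A standing wave $e^{-i\lambda t/\hbar}u(x)$ of the nonlinear Schr\"odinger
equation with magnetic potential $A$ and electric potential $V+\lambda$ is
given by a solution $u\colon\R^N\to\C$ of
\[
\Big(\frac{\hbar}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u .
\]
Our subject is the semiclassical regime, where $\e=\hbar$ is small. In the
variable $y=x/\e$, with $A_\e(y)=A(\e y)$ and $V_\e(y)=V(\e y)$, the
equation reads
\begin{equation}\label{eq}
\Big(\frac1i\nabla-A_\e\Big)^2u+V_\e u=f(|u|^2)u\quad\text{in }\R^N .
\end{equation}

For $A=0$, concentrating solutions were first found by Floer and Weinstein
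\cite{FW}. Del Pino and Felmer \cite{DF1,DF2} placed peaks in arbitrary
wells of $V$, and Byeon and Jeanjean \cite{BJ1,BJ2} did so for the general
nonlinearities of Berestycki and Lions \cite{BL}. The magnetic equation was
studied by Esteban and Lions \cite{EL} for fixed $\hbar$, and by Kurata
\cite{K} for $\hbar\to0$. Bartsch, Dancer and Peng \cite{BDP} obtained
multi-peak solutions under monotonicity, superquadraticity and isolatedness
hypotheses. Cingolani, Jeanjean and Secchi \cite{CJS} removed these by
adapting the method of \cite{BJ2}. Later work includes multiplicity in one
well \cite{CJT} and multi-peak solutions in the plane for monotone $f$
\cite{AJL}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{CJS}. The hypotheses on the potentials are the following.
\begin{description}
\item[(A1)] $A\in C^1(\R^N,\R^N)$.
\item[(V1)] $V\in C(\R^N,\R)$, $V\ge0$ and $\liminf_{|x|\to\infty}V(x)>0$.
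\item[(V2)] $O^1,\dots,O^k$ are disjoint bounded open sets with
$0<m_j:=\inf_{O^j}V<\min_{\partial O^j}V$.
\end{description}
Put $\M^j=\{x\in O^j\mid V(x)=m_j\}$, $Z=V^{-1}(0)$, $m=\min_jm_j$ and
$\hat m=\max_jm_j$. The hypotheses on the nonlinearity are:
\begin{description}
\item[(f0)] $f\in C((0,\infty),\R)$;
\item[(f1)] $f$ is bounded near $0$ and $\limsup_{t\to0^+}f(t)\le0$; if
$Z\ne\emptyset$, then $\limsup_{t\to0^+}f(t^2)/t^\mu<\infty$ for some
$\mu>0$;
\item[(f2)] $\limsup_{t\to\infty}f(t^2)/t^p<\infty$ for some
$0<p<\frac4{N-2}$;
\item[(f3)] $F(T^2)>\frac12\hat mT^2$ for some $T>0$, where
$F(t)=\frac12\int_0^tf(s)\,ds$.
\end{description}
Write $D=\frac1i\nabla-A_\e$, and $B_\e=\{y\mid\e y\in B\}$ for
$B\subset\R^N$. Fix $0<\widetilde m<\min\{m,\liminf_{|x|\to\infty}V\}$, and
let $H_\e$ be the completion of $C_0^\infty(\R^N,\C)$ for the norm
\[
\|u\|_\e^2=\int_{\R^N}|Du|^2+\max\{\widetilde m,V_\e\}|u|^2\,dy .
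\]

\begin{theorem}[\cite{CJS}]\label{main}
Assume $N\ge3$, \textbf{(A1)}, \textbf{(V1--2)} and \textbf{(f0--3)}. For
all small $\e>0$, equation \eqref{eq} has a solution $u_\e\in H_\e$ whose
modulus has local maximum points $x^j_\e\in O^j_\e$, $j=1,\dots,k$, with
\begin{equation}\label{decay}
\lim_{\e\to0}\dist(\e x_\e^j,\M^j)=0,\qquad
|u_\e(y)|\le C_1\exp\big(-C_2\min_j|y-x_\e^j|\big),
\end{equation}
where $C_1,C_2>0$ do not depend on $\e$. Every sequence $\en\to0$ has a
subsequence along which $\en x^j_{\en}\to x^j\in\M^j$ and
\begin{equation}\label{profile}
u_{\en}(y)=\sum_{j=1}^k\p^j(\en y)\,U_j(y-x^j_{\en})\,
e^{i(\omega_j+A(x^j)\cdot(y-x^j_{\en}))}+K_n(y)
\end{equation}
with $\|K_n\|_{\en}\to0$. Here $\omega_j\in\R$, the function $U_j$ is a
positive least energy solution of
\begin{equation}\label{limit}
-\Delta U+m_jU=f(U^2)U,\qquad U\in H^1(\R^N,\R),
\end{equation}
and $\p^j\in C_0^\infty(O^j)$ is a fixed cutoff equal to $1$ near $\M^j$.
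The cutoffs may be replaced by $1$ if
\begin{equation}\label{growth}
\int_{\R^N}(|A|^2+V)e^{-b|x|}\,dx<\infty\quad\text{for some }b>0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CJS} the cutoffs are present in the proof but omitted from the
statement. Theorem \ref{main} allows us to omit them whenever the resulting
terms belong to $H_\e$. Indeed, $U_j$ is bounded, so $-\Delta U_j+CU_j\ge0$,
and $U_j\ge ce^{-a|y|}$ for some $a,c>0$ by comparison. Hence a term without
cutoff has infinite norm when \eqref{growth} fails, for instance when
$V\ge e^{|x|^2}$.
\end{remark}

\begin{remark}
The factor $\frac12$ in $F$ is missing from the definition printed in
\cite{CJS}, although the functional used there requires it; compare
\cite[(f4)]{CJT}. Without it, \textbf{(f3)} would allow $\sup f<\hat m$, in
which case \eqref{limit} has only the zero solution when $m_j=\hat m$. Also,
for $Z\neq\emptyset$, the paper \cite{CJS} prints only the upper bound in
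\textbf{(f1)} but uses $|f(t^2)|\le Ct^\mu$ near $0$, which implies our
\textbf{(f1)}.
\end{remark}

The idea of the proof is as follows. Let $S_j$ be the $L^2$ norm of the
gradient of a least energy solution of \eqref{limit}, and let $\tau_j(u)$ be
the $L^2$ norm of $D(\p^j(\e\,\cdot)u)$ divided by $S_j$. After a truncation
of $f$ away from the wells, the energy $J_\e$ satisfies
\begin{equation}\label{idea}
J_\e(u)\ge\sum_{j=1}^kS_j^2\,P(\tau_j(u))\quad\text{for all }u\in H_\e,
\qquad P(t)=\frac{t^2}2-\frac{t^{2^*}}{2^*},
\end{equation}
where $2^*=2N/(N-2)$. Sums of dilated least energy solutions almost give
equality, and $P$ is maximal at $1$. So the set $\{\tau_1=\dots=\tau_k=1\}$
links with the family of these sums at the right level, and we look for a
critical point in the region $\max_j|\tau_j-1|\le d$.

This region replaces the neighbourhood of a set of approximate solutions
used in \cite{BJ2,CJS,CJT}. As a result we need neither the compactness nor
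the uniform decay of the set of least energy solutions, nor their mountain
pass characterization. We also avoid the nonlocal penalization, the $k$
auxiliary minimax levels, the cutting of deformed paths, the exhaustion by
balls and the eigenfunction comparison near $Z$, all of which occur in
\cite{CJS}. About the limit equation we quote only the existence of a
constrained minimizer and the Pohozaev identity.

Our contribution is \eqref{idea} and this use of the $\tau_j$. The other
ingredients are known. The truncation is that of \cite{DF1}, with a
threshold that stays positive where $V$ vanishes, as in \cite{MVS}. The
dilated family, and the deformation argument with a gradient bound on an
annular region, come from \cite{BJ1,BJ2}; see also \cite{CR}. The sharp
inequality behind \eqref{idea} restates the minimization in \cite{BL}; see
\cite{Me}. The closest estimates we know are a bound of the limit energy by
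a function of a Pohozaev quotient \cite[Section~2.1]{CJT}, based on
\cite{JT}, and a splitting of a truncated magnetic energy by the IMS formula
\cite{CFKS}, which is combined with Nehari manifolds in \cite{AJL}. The
decay is proved by Agmon's method \cite{Ag}.

Section 2 introduces the truncated functional and treats the limit
equations. Section 3 contains the proof of Theorem \ref{main}.

\section{Variational setting and preliminary results}

Throughout, $0<\e\le1$, and $\|\cdot\|_2$, $\|\cdot\|_{p+2}$,
$\|\cdot\|_{2^*}$ are Lebesgue norms. The letters $C,c$ denote positive
constants independent of $\e$. We set $f(0)=0$. As is tacitly done in
\cite{CJS}, we assume that \textbf{(f2)} holds for $|f|$; Remark
\ref{onesided} reduces the general case to this one.

We equip $H_\e$ with the scalar product and norm
\[
(u,v)=\re\int Du\cdot\overline{Dv}+V_\e u\bar v,\qquad \|u\|^2=(u,u).
\]
The diamagnetic inequality \cite[Theorem 7.21]{LL} and Sobolev's inequality
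give
\begin{equation}\label{dia}
\big|\nabla|u|\big|\le|Du|\ \text{ a.e.},\qquad \|u\|_{2^*}\le C\|Du\|_2 .
\end{equation}
For a real bounded Lipschitz function $\eta$ we have
$D(\eta u)=\eta Du-iu\nabla\eta$, whence
\begin{equation}\label{ims}
\|\eta u\|^2=(u,\eta^2u)+\int|\nabla\eta|^2|u|^2 .
\end{equation}
Choose $R_0$ such that $B(0,R_0)$ contains $O=\bigcup_jO^j$ and
$\{V<\widetilde m\}$. H\"older's inequality on $B(0,R_0/\e)$ and \eqref{dia}
yield
\begin{equation}\label{poincare}
\e^2\|u\|_2^2\le C\|u\|^2 .
\end{equation}
Thus $\|\cdot\|$ and $\|\cdot\|_\e$ are equivalent for each $\e$. Moreover
we can fix $\theta\in(0,\frac14]$, independent of $\e$, such that
\begin{equation}\label{h}
\int h_\e|u|^2\le\tfrac14\|u\|^2,\qquad\text{where }h_\e=\theta(V_\e+\e^2).
\end{equation}
By \textbf{(f0--2)},
\begin{equation}\label{f}
|f(t^2)|\le C(1+t^p),\qquad f(t^2)\le\theta m+C\min\{t^p,t^{2^*-2}\}.
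\end{equation}

Pick $\beta_j$ with $m_j<\beta_j<\min_{\partial O^j}V$. The set
$\Lambda^j=\{x\in O^j\mid V(x)\le\beta_j\}$ is a compact neighbourhood of
$\M^j$ in $O^j$. Let $\Lambda=\bigcup_j\Lambda^j$, and fix $\delta>0$ such
that each $\Lambda^j$ contains the $3\delta$-neighbourhood of $\M^j$. Let
$\chi\in C(\R^N,[0,1])$ vanish off $\Lambda$ and equal $1$ on the
$2\delta$-neighbourhood of $\bigcup_j\M^j$. Allowing also $\e=0$, define
\begin{gather*}
g(\e,x,s)=f(s)-(1-\chi(x))\big(f(s)-\theta V(x)-\theta\e^2\big)_+,\\
G(\e,x,t)=\frac12\int_0^tg(\e,x,s)\,ds .
\end{gather*}
We write $g_\e(u)$ and $G_\e(u)$ for the functions
$y\mapsto g(\e,\e y,|u(y)|^2)$ and $y\mapsto G(\e,\e y,|u(y)|^2)$. Then
\begin{equation}\label{g}
g\le f,\qquad |g|\le|f|,\qquad g_\e(u)\le h_\e\ \text{ off }\Lambda_\e ,
\end{equation}
and $g_\e(u)=f(|u|^2)$ wherever $\chi(\e y)=1$ or $f(|u|^2)\le h_\e$. By
\eqref{f} the functional
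\[
J_\e(u)=\frac12\|u\|^2-\int G_\e(u)
\]
is of class $C^1$ on $H_\e$. Its critical points solve
$D^2u+V_\e u=g_\e(u)u$. The derivative $J_\e'$ is always measured in the
norm dual to $\|\cdot\|$.

\begin{lemma}\label{PS}
For fixed $\e$, every bounded sequence $(u_n)\subset H_\e$ with
$J_\e'(u_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Along a subsequence, $u_n\to u$ weakly in $H_\e$, strongly in
$L^{p+2}_{\rm loc}$ and a.e. Hence $J'_\e(u)=0$, and
\[
\Big(\|u_n\|^2-\int h_\e|u_n|^2\Big)+\int(h_\e-g_\e(u_n))|u_n|^2
=J_\e'(u_n)u_n\to0=J'_\e(u)u .
\]
The last integrand converges in $L^1(\Lambda_\e)$ and is nonnegative
elsewhere. By Fatou's lemma, the upper limit of the first bracket is at most
its value at $u$. By \eqref{h} this bracket is the square of an equivalent
Hilbert norm, so $u_n\to u$.
\end{proof}

We turn to the limit equations. For $x\in O^j$ consider
\begin{equation}\label{frozen}
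-\Delta w+V(x)w=g(0,x,|w|^2)w,\qquad w\in H^1(\R^N,\C),
\end{equation}
whose energy is
\[
I_x(w)=\int\tfrac12|\nabla w|^2+\tfrac12V(x)|w|^2-G(0,x,|w|^2).
\]
For $x\in\M^j$ this is the complex form of \eqref{limit}. Set
\[
W_j(w)=\int F(|w|^2)-\frac{m_j}2|w|^2 .
\]
We use two classical facts. First, every solution of \eqref{frozen}
satisfies the Pohozaev identity (see \cite[Proposition 1]{BL}, and
\cite{BrL2} for vector valued functions)
\begin{equation}\label{poho}
\frac1{2^*}\|\nabla w\|_2^2=\int G(0,x,|w|^2)-\frac{V(x)}2|w|^2 .
\end{equation}
Second, $\|\nabla v\|_2$ attains its minimum on
$\{v\in H^1(\R^N,\R)\mid W_j(v)=1\}$ at some $v_j$ (see
\cite[Theorem 2]{BL} and \cite{BrL2}).

The dilation $v\mapsto v(\cdot/\lambda)$ multiplies both $W_j(v)$ and
$\|\nabla v\|_2^{2^*}$ by $\lambda^N$. Therefore
$W_j(v)\le(\|\nabla v\|_2/\|\nabla v_j\|_2)^{2^*}$ for all $v$. We define
$S_j>0$ by writing this inequality as
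\begin{equation}\label{sharp}
W_j(v)\le\frac{S_j^2}{2^*}\Big(\frac{\|\nabla v\|_2}{S_j}\Big)^{2^*},
\qquad v\in H^1(\R^N,\R).
\end{equation}
Equality holds for every dilate of $v_j$. For $t>0$ let $v_{j,t}$ be the
dilate with $\|\nabla v_{j,t}\|_2=tS_j$. It depends continuously on $t$ in
$H^1$, and with $P$ as in \eqref{idea},
\begin{equation}\label{dilate}
I_x(v_{j,t})=S_j^2P(t)\qquad\text{for }x\in\M^j .
\end{equation}
The next lemma includes, for $N\ge3$, the description of complex least
energy solutions given in \cite[Lemma 2.3]{CJS}.

\begin{lemma}\label{levels}
Let $x\in O^j$ and let $w\ne0$ solve \eqref{frozen}. Then $x\in\Lambda^j$,
$I_x(w)=\frac1N\|\nabla w\|_2^2$ and $\|\nabla w\|_2\ge S_j$. If
$\|\nabla w\|_2=S_j$, then $x\in\M^j$ and $w=e^{i\omega}U$, where
$\omega\in\R$ and $U$ is a positive least energy solution of \eqref{limit}.
\end{lemma}

\begin{proof}
If $x\notin\Lambda^j$, then $g(0,x,\cdot)\le\theta V(x)$, and testing with
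$w$ gives $w=0$. The formula for $I_x(w)$ follows from \eqref{poho}. With
$U=|w|$, we get from \eqref{poho}, \eqref{g} and \eqref{sharp} that
\begin{align*}
\frac{\|\nabla w\|_2^2}{2^*}+\frac{V(x)-m_j}2\|w\|_2^2\le W_j(U)
&\le\frac{S_j^2}{2^*}\Big(\frac{\|\nabla U\|_2}{S_j}\Big)^{2^*}\\
&\le\frac{S_j^2}{2^*}\Big(\frac{\|\nabla w\|_2}{S_j}\Big)^{2^*}.
\end{align*}
Hence $\|\nabla w\|_2\ge S_j$.

If $\|\nabla w\|_2=S_j$, then $V(x)=m_j$, $\|\nabla U\|_2=S_j$, and $U$
gives equality in \eqref{sharp}. So $U$ minimizes the right side of
\eqref{sharp} minus the left side, and its Euler--Lagrange equation is
\eqref{limit}. By the first part, its energy $S_j^2/N$ is least among all
nontrivial solutions. By regularity and the strong maximum principle, $U$ is
$C^1$ and positive. Finally
$|\nabla w|^2=|\nabla U|^2+U^2|\nabla(w/U)|^2$, so $w/U$ is constant.
\end{proof}

Take $\alpha_j\in C_0^\infty(O^j,[0,\frac\pi2])$ equal to $\frac\pi2$ on
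$\Lambda^j$, and put
\[
\p^j=\sin\alpha_j\quad(1\le j\le k),\qquad
\p^0=\cos(\alpha_1+\dots+\alpha_k),\qquad\p^j_\e(y)=\p^j(\e y).
\]
Then $\sum_{j=0}^k(\p^j)^2=1$, and every $\nabla\p^j$ vanishes off
$O\setminus\Lambda$.

Given $\en\to0$ and points $y_n$ with $\en y_n\to x$, we remove a
translation and a phase by setting
\[
\T_nv(y)=e^{-iA(x)\cdot y}\,v(y+y_n).
\]
This is an isometry of every $L^q$, and
\begin{equation}\label{gauge}
\T_nDv=\Big(\frac1i\nabla-a_n\Big)\T_nv,\qquad
a_n(y)=A(\en y+\en y_n)-A(x),
\end{equation}
where $a_n\to0$ locally uniformly.

\begin{lemma}\label{bump}
Let $x\in\Lambda^j$, let $w_n\to w$ in $H^1(\R^N,\C)$, and put
$b_n=\p^j_{\en}\T_n^{-1}w_n$. Then $\T_nb_n\to w$ in $H^1$, and
\[
\T_nDb_n\to\frac1i\nabla w,\qquad
\T_n\big(\sqrt{V_{\en}}\,b_n\big)\to\sqrt{V(x)}\,w\qquad\text{in }L^2 .
\]
The same holds with $\p^j_{\en}b_n$ in place of $b_n$.
\end{lemma}

\begin{proof}
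We have $\T_nb_n=\zeta_nw_n$ with $\zeta_n(y)=\p^j(\en y+\en y_n)$. Here
$0\le\zeta_n\le1$, $\zeta_n\to1$ pointwise and $|\nabla\zeta_n|\le C\en$. On
the support of $\zeta_n$, the functions $a_n$ and $V(\en\cdot+\en y_n)$ are
uniformly bounded. The claims follow from \eqref{gauge} by dominated
convergence. For the last one, replace $\zeta_n$ by $\zeta_n^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $u\in H_\e$ write $u^j=\p^j_\e u$, $0\le j\le k$. Unless otherwise
indicated, $j$ runs from $1$ to $k$. Define
\[
\tau_j(u)=\frac{\|Du^j\|_2}{S_j},\qquad
\sigma(u)=\max_j|\tau_j(u)-1|,\qquad E=\frac1N\sum_jS_j^2 .
\]
By \eqref{poincare}, the seminorms $\tau_j$ satisfy
$\tau_j(u)\le\ell\|u\|$ with $\ell$ independent of $\e$. So $\sigma$ is
$\ell$-Lipschitz. Note that $\max_{t\ge0}P(t)=P(1)=1/N$.

\begin{proposition}\label{lower}
For small $\e$ and all $u\in H_\e$,
\begin{equation}\label{key}
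J_\e(u)\ge\sum_j\Big(\frac12\|Du^j\|_2^2-W_j(u^j)\Big)+\frac14\|u^0\|^2
\ge\sum_jS_j^2P(\tau_j(u)).
\end{equation}
In particular $J_\e\ge E$ on $\{\sigma=0\}$. Moreover $\|u\|\le C$ whenever
$\sigma(u)\le1$ and $J_\e(u)\le E+1$.
\end{proposition}

\begin{proof}
Summing \eqref{ims} over $\eta=\p_\e^0,\dots,\p^k_\e$ gives the IMS formula
\[
\|u\|^2=\sum_{j=0}^k\|u^j\|^2-\int e_\e|u|^2,\qquad
e_\e=\sum_{j=0}^k|\nabla\p^j_\e|^2\le C\e^2 .
\]
For small $\e$ we have the pointwise bound
\[
e_\e|u|^2\le\sum_j(V_\e-m_j)|u^j|^2+\frac14V_\e|u^0|^2 .
\]
Indeed, the right side is nonnegative, and on $(O^j\setminus\Lambda^j)_\e$
it is at least $\min\{\beta_j-m_j,m/4\}|u|^2$, while $e_\e$ vanishes off
these sets. Next,
\[
G_\e(u)\le\sum_jF(|u^j|^2)+\frac12h_\e|u^0|^2 .
\]
On $\Lambda_\e$ and off $O_\e$ this is immediate from \eqref{g}. On
$(O^j\setminus\Lambda^j)_\e$, use $g\le f$ on the interval $(0,|u^j|^2)$,
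and $g\le h_\e$ on the interval $(|u^j|^2,|u|^2)$, whose length is
$|u^0|^2$. These three relations and \eqref{h} give the first inequality in
\eqref{key}. The second follows from \eqref{dia} and from \eqref{sharp}
applied to $|u^j|$.

If $\sigma(u)\le1$, then $\|u^j\|_{2^*}\le C$, so
$-W_j(u^j)\ge\frac m4\|u^j\|_2^2-C$ by \eqref{f}. If also $J_\e(u)\le E+1$,
then \eqref{key} bounds $\|u^j\|_2$ and $\|u^0\|$. Since $V$ is bounded on
$O$, we obtain $\|u\|^2\le\sum_{j=0}^k\|u^j\|^2\le C$.
\end{proof}

The next proposition is used twice: to produce a critical point, and to
describe it.

\begin{proposition}\label{compact}
There is $d\in(0,\frac14)$ with the following property. Suppose that
$\en\to0$, $u_n\in H_{\en}$ and
\[
\sigma(u_n)\le d,\qquad\limsup_{n\to\infty}J_{\en}(u_n)\le E,\qquad
J'_{\en}(u_n)\to0 .
\]
Then, along a subsequence, $\sigma(u_n)\to0$ and
\begin{equation}\label{decomp}
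u_n=\sum_j\p^j_{\en}\,e^{iA(x^j)\cdot(\cdot-y_n^j)}\,w_j(\cdot-y_n^j)+r_n,
\qquad\|r_n\|\to0,
\end{equation}
where $\en y_n^j\to x^j\in\M^j$ and $w_j=e^{i\omega_j}U_j$, with $U_j$ a
positive least energy solution of \eqref{limit}.
\end{proposition}

\begin{proof}
We write $\e$ for $\en$ and pass to subsequences freely. By Proposition
\ref{lower}, $\|u_n\|$ is bounded. Two smallness conditions on $d$ will
appear, both independent of the sequence.

\emph{Step 1: each well contains a peak.}
Suppose that $\|u_n^j\|_{p+2}\to0$ for some $j$. Then
$\limsup W_j(u_n^j)\le0$ by \eqref{f}, and \eqref{key} gives
\[
E\ge\frac12(1-d)^2S_j^2+\sum_{l\ne j}S_l^2\min_{|t-1|\le d}P(t).
\]
This is false for small $d$, because $\frac12>\frac1N$. Lions' lemma
\cite[Lemma I.1]{L} states that a bounded sequence in $H^1(\R^N)$ whose
$L^2$ norms on unit balls tend to $0$ uniformly tends to $0$ in $L^{p+2}$.
Applying it to $|u_n^j|$, we find points $y_n^j$ with
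$\int_{B(y_n^j,1)}|u_n^j|^2\ge c$ and
$\e y^j_n\to x^j\in\operatorname{supp}\p^j\subset O^j$.

Let $\T_n^j$ be the operator associated with $y_n^j$ and $x^j$. By
\eqref{dia} and \eqref{gauge}, $\T_n^ju_n$ is bounded in $H^1_{\rm loc}$. So
it converges to some $w_j\ne0$, weakly in $H^1_{\rm loc}$, strongly in
$L^{p+2}_{\rm loc}$ and a.e. Also
\begin{equation}\label{weak}
\T_n^jDu_n\rightharpoonup\frac1i\nabla w_j,\qquad
\T_n^j\big(\sqrt{V_\e}\,u_n\big)\rightharpoonup\sqrt{V(x^j)}\,w_j
\qquad\text{in }L^2(\R^N),
\end{equation}
since these sequences are bounded in $L^2$ and converge as distributions.
Thus $w_j\in H^1$. Testing $J_\e'(u_n)$ with $(\T_n^j)^{-1}v$, for
$v\in C_0^\infty$, shows that $w_j$ solves \eqref{frozen} with $x=x^j$. By
Lemma \ref{levels}, $x^j\in\Lambda^j$ and $\|\nabla w_j\|_2\ge S_j$.

\emph{Step 2: little kinetic energy remains in the wells.}
Let $b_n=\sum_j\p^j_\e(\T_n^j)^{-1}w_j$, a sum of terms with disjoint
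supports, and let $r_n=u_n-b_n$. As $\p^j(x^j)=1$, the first limit in
\eqref{weak} also holds with $u_n^j$ in place of $u_n$. Expanding the
squares and using Lemma \ref{bump}, we get
\begin{align}
\|r_n\|^2&=\|u_n\|^2-\sum_j\int\big(|\nabla w_j|^2+V(x^j)|w_j|^2\big)+o(1),
\label{split1}\\
\|Dr_n^j\|_2^2&=\|Du_n^j\|_2^2-\|\nabla w_j\|_2^2+o(1).\label{split2}
\end{align}
By \eqref{split2}, $\tau_j(r_n)^2\le(1+d)^2-1+o(1)\le3d$ for large $n$.
Hence, by \eqref{dia},
\begin{equation}\label{small}
\int_{\Lambda_\e}|r_n|^{2^*}\le C\sum_j\tau_j(r_n)^{2^*}
\le Cd^{2/(N-2)}\|r_n\|^2,
\end{equation}
with $C$ independent of $d$ and of the sequence.

\emph{Step 3: the remainder tends to zero.}
We use a one-sided form of the Brezis--Lieb argument \cite{BrL1}. By
\eqref{f} and \eqref{g},
$G_\e(u)\le\frac12h_\e|u|^2+C\mathbf 1_{\Lambda_\e}|u|^{2^*}$. So there is a
fixed $C_*$ such that
\[
G_\e(u_n)-\Phi(r_n)\le\Phi(b_n),\qquad\text{where }
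\Phi(v)=h_\e|v|^2+C_*\mathbf 1_{\Lambda_\e}|v|^{2^*}.
\]
Off $O_\e$ the left side is nonpositive. Its restriction to $O_\e^j$,
translated by $y_n^j$, is at most $C(|w_j|^2+|w_j|^{2^*})$ and converges
a.e.\ to $G(0,x^j,|w_j|^2)$. Fatou's lemma gives
\[
\int G_\e(u_n)\le\sum_j\int G(0,x^j,|w_j|^2)+\int\Phi(r_n)+o(1).
\]
For small $d$, \eqref{h} and \eqref{small} give
$\int\Phi(r_n)\le\frac38\|r_n\|^2$. With \eqref{split1} and Lemma
\ref{levels} we arrive at
\[
E+o(1)\ge J_\e(u_n)\ge\frac1N\sum_j\|\nabla w_j\|_2^2+\frac18\|r_n\|^2+o(1).
\]
Since $\|\nabla w_j\|_2\ge S_j$, this forces $\|r_n\|\to0$ and
$\|\nabla w_j\|_2=S_j$ for all $j$. Lemma \ref{levels} now identifies $x^j$
and $w_j$, and \eqref{split2} gives $\sigma(u_n)\to0$.
\end{proof}

Fix this $d$, and fix points $z_j\in\M^j$. For $t$ in the cube
$Q=[\frac12,\frac32]^k$ put
\[
\gamma_\e(t)(y)=\sum_j\p_\e^j(y)\,e^{iA(z_j)\cdot(y-z_j/\e)}\,
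v_{j,t_j}(y-z_j/\e).
\]
The map $\gamma_\e\colon Q\to H_\e$ is continuous. Apply Lemma \ref{bump}
along arbitrary sequences $\en\to0$ and $t_n\to t$, using \eqref{dilate}
and, for the nonlinear term, dominated convergence. We find that
\begin{equation}\label{upper}
\tau_j(\gamma_\e(t))\to t_j,\qquad
J_\e(\gamma_\e(t))\to\sum_jS_j^2P(t_j)\qquad\text{uniformly on }Q
\end{equation}
as $\e\to0$. In particular $c_\e:=\max_QJ_\e\circ\gamma_\e\to E$.

\begin{proposition}\label{exist}
For small $\e$, the functional $J_\e$ has a critical point $u_\e$ in
\[
X_\e=\{u\in H_\e\mid\sigma(u)\le d,\ J_\e(u)\le c_\e+\e\}.
\]
\end{proposition}

\begin{proof}
There is $\nu>0$ such that, for all small $\e$,
\begin{equation}\label{annulus}
\|J_\e'(u)\|\ge\nu\qquad\text{if }u\in X_\e\text{ and }\sigma(u)\ge d/4,
\end{equation}
since otherwise we would get a sequence contradicting Proposition
\ref{compact}. Take $\e$ so small that, in addition,
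$c_\e-E<\nu d/(8\ell)$ and $|\tau_j(\gamma_\e(t))-t_j|<\frac14$ on $Q$.

Suppose that the closed bounded set $X_\e$ contains no critical point. By
Lemma \ref{PS}, $\|J'_\e\|\ge a$ on $X_\e$ for some $a=a(\e)>0$. On
$\{J_\e'\ne0\}$ take a normalized pseudo-gradient field, that is, a locally
Lipschitz field $Y$ with $\|Y\|=1$ and
$J'_\e(u)Y(u)\ge\frac12\|J_\e'(u)\|$ (see \cite[Lemma 2.2]{W}). Let
$\kappa\colon H_\e\to[0,1]$ be locally Lipschitz, equal to $0$ off $X_\e$
and to $1$ on $\{\sigma\le d/2,\ J_\e\le c_\e\}$. The flow $\Theta_s$ of
$-\kappa Y$ is global, has speed at most $1$, and does not increase $J_\e$.
It fixes $\gamma_\e(\partial Q)$, where $\sigma>\frac14>d$.

Choose $s_0>0$ with $as_0/2>c_\e-E$. The continuous function
$t\mapsto\tau_j(\Theta_{s_0}\gamma_\e(t))-1$ is negative on the face
$t_j=\frac12$ of $Q$ and positive on the face $t_j=\frac32$. By the
Poincar\'e--Miranda theorem \cite{Mi}, these $k$ functions have a common
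zero $t$. The trajectory $u(s)=\Theta_s\gamma_\e(t)$, $0\le s\le s_0$, ends
in $\{\sigma=0\}$. By Proposition \ref{lower}, $J_\e$ drops along it by at
most $c_\e-E$.

If $\sigma(u(s))\le d/2$ throughout, the drop is at least $as_0/2$.
Otherwise the trajectory spends a time at least $d/(4\ell)$ in
$\{d/4\le\sigma\le d/2\}$, and by \eqref{annulus} the drop is at least
$\nu d/(8\ell)$. Both numbers exceed $c_\e-E$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $u_\e$ be given by Proposition \ref{exist}, so that $\|u_\e\|\le C$.
Kato's inequality \cite[Theorem X.33]{RS} states that
$-\Delta|u|\le\re(\frac{\bar u}{|u|}D^2u)$ when $u,D^2u\in L^1_{\rm loc}$.
It gives
\[
-\Delta|u_\e|\le C(1+|u_\e|^p)|u_\e| .
\]
The coefficient $1+|u_\e|^p$ is uniformly bounded in $L^{2^*/p}$ on unit
balls, and $2^*/p>N/2$. The local boundedness theorem for subsolutions
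\cite[Theorem 4.1]{HL} therefore yields
\begin{equation}\label{moser}
\|u_\e\|_{L^\infty(B(y,1/2))}\le C\|u_\e\|_{L^{2^*}(B(y,1))}\le C
\qquad\text{for all }y\in\R^N .
\end{equation}
By \textbf{(A1)} and linear regularity theory, $u_\e$ is of class $C^1$. Let
$x_\e^j$ maximize $|u_\e|$ over the closure of $O_\e^j$, and put
$\rho_\e(y)=\min_j|y-x_\e^j|$.

\emph{Step 1: location of the peaks.}
Given $\en\to0$, Proposition \ref{compact} provides \eqref{decomp} for
$u_n=u_{\en}$ along a subsequence. As $\|r_n\|_{2^*}\to0$, the values
$|u_n(x^j_{\en})|$ stay away from $0$, while \eqref{moser} shows that
\begin{equation}\label{tail}
u_n(\xi_n)\to0\qquad\text{whenever }\min_l|\xi_n-y_n^l|\to\infty .
\end{equation}
For $l\ne j$ we have $|x^j_{\en}-y_n^l|\to\infty$, because $x^l\in O^l$
lies outside the closure of $O^j$. So $x^j_{\en}-y_n^j$ is bounded, and we
may assume that it converges. Replace $w_j$ by the corresponding translate,
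multiplied by a constant phase. By Lemma \ref{bump}, \eqref{decomp} then
holds with $y_n^j=x^j_{\en}$.

The sequence $(\en)$ was arbitrary. Hence $\dist(\e x_\e^j,\M^j)\to0$, and
for small $\e$ the $x_\e^j$ are interior, thus local, maximum points.
Likewise \eqref{tail} and \textbf{(f1)} give an $R$ such that, for small
$\e$, we have $f(|u_\e|^2)\le\theta m$ where $\rho_\e\ge R$. By \eqref{g},
\begin{equation}\label{outside}
g_\e(u_\e)\le h_\e\qquad\text{on }\{\rho_\e\ge R\}.
\end{equation}
From now on $\e$ is so small that $\dist(\e x_\e^j,\M^j)<\delta$ and
$R<\delta/\e$.

\emph{Step 2: decay.}
We use a weight that is constant where $V$ is small. Let
\[
\psi(y)=\min\{\rho_\e(y),\delta/\e\}+(|y|-R_0/\e)_+ .
\]
Since $\{\rho_\e\le\delta/\e\}\subset O_\e$, we have $|\nabla\psi|\le1$, and
$\nabla\psi=0$ on $\{V_\e<\widetilde m\}$. Also
$\psi\ge\delta\rho_\e/(4R_0)$: use the first term if $\rho_\e\le4R_0/\e$,
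and the second otherwise. Put $\lambda=\frac12\sqrt{\widetilde m}$ and
$\eta=\exp(\lambda\min\{\psi,L\})$ for $L>0$, so that
$|\nabla\eta|^2\le\frac14V_\e\eta^2$. By \eqref{ims}, \eqref{h} and
\eqref{outside},
\begin{align*}
0=J_\e'(u_\e)(\eta^2u_\e)
&=\|\eta u_\e\|^2-\int|\nabla\eta|^2|u_\e|^2-\int g_\e(u_\e)|\eta u_\e|^2\\
&\ge\frac12\|\eta u_\e\|^2
-\int_{\{\rho_\e<R\}}\big|f(|u_\e|^2)\big|\,|\eta u_\e|^2 .
\end{align*}
On $\{\rho_\e<R\}$ we have $\eta\le e^{\lambda R}$, so the last integral is
at most $C$ by \eqref{moser}. Using \eqref{dia} and letting $L\to\infty$, we
get $\|e^{\lambda\psi}u_\e\|_{2^*}\le C$. Now \eqref{moser} gives
$|u_\e|\le Ce^{-\lambda\psi}$, which proves \eqref{decay}.

\emph{Step 3: removal of the truncation.}
Where $\chi(\e y)<1$ we have $\rho_\e\ge\delta/\e$, and so
$|u_\e|\le Ce^{-c/\e}$. On that set, for small $\e$, \textbf{(f1)} gives
$f(|u_\e|^2)\le\theta\e^2$ if $Z\ne\emptyset$. If $Z=\emptyset$, then
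$\inf V>0$, and it gives $f(|u_\e|^2)\le\theta\inf V$. In both cases
$g_\e(u_\e)=f(|u_\e|^2)$ on all of $\R^N$, so $u_\e$ solves \eqref{eq}.

\emph{Step 4: the remainder.}
By Step 1, \eqref{profile} holds with $\|K_n\|\to0$. The set
$\{V_{\en}<\widetilde m\}$ has measure at most $C\en^{-N}$ and does not meet
$O_{\en}$. On it, $K_n=u_{\en}$ is exponentially small. Hence
\[
\|K_n\|_{\en}^2\le\|K_n\|^2+C\en^{-N}e^{-c/\en}\to0 .
\]
Finally, assume \eqref{growth}. Passing to the limit in \eqref{decay} gives
$U_j\le C_1e^{-C_2|y|}$. Replacing $\p^j$ by $1$ thus changes $K_n$ by a
function whose squared norm $\|\cdot\|^2_{\en}$ is at most
\[
C\int_{|y|\ge\delta/\en}|\nabla U_j|^2+U_j^2
+(|A|^2+V)(\en y+\en x^j_{\en})\,e^{-2C_2|y|}\,dy .
\]
The first two terms contribute $o(1)$. By \eqref{growth}, the third
contributes at most $C\en^{-N}e^{-C_2\delta/\en}$ once $C_2/\en\ge b$.
\end{proof}

\begin{remark}\label{onesided}
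Suppose that \textbf{(f2)} holds for $f$ but not for $|f|$. Apply the above
to $f_K=\max\{f,-K\}$, $K>0$. Since $f_K\ge f$, inserting in \eqref{sharp} a
fixed bounded $v$ with $W_j(v)>0$ shows that the numbers $S_j$ for $f_K$ are
at most some $S$ independent of $K$. By \eqref{decomp},
$\|Du_\e\|_2^2\le kS^2+1$ for small $\e$.

The proof of \eqref{moser} uses only an upper bound on the nonlinearity and
a bound on the $L^{2^*}$ norm. So $|u_\e|\le M$ with $M$ independent of $K$.
For the same reason every solution $U$ of \eqref{limit}, for $f$ or for
$f_K$, is bounded and hence has energy $\frac1N\|\nabla U\|_2^2$; and, after
enlarging $M$, we have $|U|\le M$ whenever $\|\nabla U\|_2\le S$. Choose $K$
with $f_K=f$ on $(0,M^2]$. Then $u_\e$ solves \eqref{eq}, and $f$ and $f_K$
have the same least energy solutions. Thus Theorem \ref{main} holds for $f$.
\end{remark}

\end{document}
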